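\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The universal finite image of a real submanifold]{The universal finite holomorphic image of a real submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a holomorphically nondegenerate germ of a real-analytic submanifold in $\C^N$ has a universal smooth image. There is one finite holomorphic mapping whose right factors are exactly the finite mappings that send the germ transversally onto a submanifold. For generic germs of finite type, every finite holomorphic correspondence is induced by a biholomorphism of the universal images. It follows that a bounded domain with simply connected real-algebraic boundary has a canonical proper holomorphic image, and that every local equivalence of two such boundaries comes from a biholomorphism of the canonical images.
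\end{abstract}

\maketitle

\section{Introduction and Main Results}

A holomorphic germ $H\colon(\C^N,0)\to(\C^N,0)$ is called \emph{finite} when $0$ is isolated in $H^{-1}(0)$. Such a mapping usually creates singularities in the image of a real-analytic submanifold $M$. Baouendi and Rothschild \cite{BR}, for hypersurfaces, and Ebenfelt and Rothschild \cite{ER2}, in any codimension, found a test that decides whether one given $H$ has a smooth image to which it is transversal. Here we fix $M$ and determine all the mappings that pass this test. They turn out to be the factors of a single mapping canonically attached to $M$. In the generic, finite type case, the image of $M$ under that mapping is a complete invariant of $M$ for finite holomorphic correspondences. Their study is thereby reduced to the biholomorphic equivalence problem.

We first fix some terminology, referring to \cite{BER2} for background. Germs are taken at the origin unless another point is named. Let $M$ be given by $\rho(Z,\bar Z)=0$, where $\rho=(\rho_1,\ldots,\rho_d)$ is real-valued and has independent differentials. We write
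$$
\cM=\{(Z,\zeta):\rho(Z,\zeta)=0\},\qquad \cM_Z=\{\zeta:\rho(Z,\zeta)=0\}
$$
for its complexification and its (conjugate) Segre varieties, and $\pr_1,\pr_2\colon\cM\to\C^N$ for the two projections. The germ $M$ is \emph{generic} when these projections are submersions. It is then of \emph{finite type} when the vector fields tangent to their fibers generate a Lie algebra that spans $T_0\cM$. A CR point of $M$ is \emph{finitely nondegenerate} if the vectors $\partial\rho_j/\partial Z$ and their iterated derivatives along CR vector fields span $\C^N$ there.

We call $M$ \emph{holomorphically nondegenerate} if it lies in no proper complex subvariety and has finitely nondegenerate CR points arbitrarily close to $0$. The origin itself may be a CR singular point. For generic $M$ this is the usual condition that no nonzero holomorphic vector field be tangent to $M$ \cite[Chapter XI]{BER2}. It holds, for instance, if $M$ is generic and contains no complex curve.

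A finite mapping $H$ will be called \emph{admissible} for $M$ if $H(M)$ is a germ of a real-analytic submanifold and $H$ is transversal to it. Put $\cH(Z,\zeta)=(H(Z),\bar H(\zeta))$. Theorem 1.1 of \cite{ER2} says that, when $M$ lies in no proper complex subvariety,
\begin{equation}\label{e:ER}
H\text{ is admissible}\iff \cH^{-1}(\cH(\cM))=\cM .
\end{equation}
It also says that, for $M$ generic and of finite type, admissibility means simply that $H(M)$ is a generic real-analytic submanifold, and that $H(M)$ is then of finite type. Two finite mappings are \emph{equivalent} if they differ by a biholomorphism of the target. We say that $M$ is \emph{primitive} if all its admissible mappings are invertible.

Our main results are the following two theorems.

\begin{Thm}\label{t:model}
Let $M\subset\C^N$ be a holomorphically nondegenerate germ of a real-analytic submanifold. There is a finite mapping $\pi\colon(\C^N,0)\to(\C^N,0)$, unique up to equivalence, such that for every finite $H\colon(\C^N,0)\to(\C^N,0)$,
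$$
H\text{ is admissible for }M\iff \pi=g\circ H\text{ for some holomorphic germ }g.
$$
The image $\wh M:=\pi(M)$ is a primitive real-analytic submanifold. Up to equivalence, $M$ has only finitely many admissible mappings, and each of them is determined by the divisor of its Jacobian.
\end{Thm}

We call $\pi$ the \emph{universal mapping} of $M$, and $\wh M$ its \emph{primitive model}.

A \emph{finite correspondence} is an irreducible $N$-dimensional complex analytic germ $\Gamma\subset\C^N\times\C^N$ both of whose projections are finite. We say that $\Gamma$ \emph{joins} $M$ to $M'$ if, arbitrarily close to the origin, it contains the graph of a local biholomorphism taking a nonempty open piece of $M$ onto an open piece of $M'$. Nothing is required of the other branches of $\Gamma$.

\begin{Thm}\label{t:corr}
Let $M,M'\subset\C^N$ be holomorphically nondegenerate germs of real-analytic generic submanifolds of finite type, with universal mappings $\pi,\pi'$. A finite correspondence $\Gamma$ joins $M$ to $M'$ if and only if there is a germ of a biholomorphism $\Phi$, with $\Phi(\wh M)=\wh M'$, such that
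\begin{equation}\label{e:corr}
\pi'(Z')=\Phi(\pi(Z))\quad\text{for all }(Z,Z')\in\Gamma .
\end{equation}
The germ $\Phi$ is determined by $\Gamma$.
\end{Thm}

\begin{Cor}\label{c:corr}
For $M,M'$ as in Theorem $\ref{t:corr}$, the following are equivalent:

{\rm (i)} A finite correspondence joins $M$ to $M'$.

{\rm (ii)} Some generic real-analytic submanifold of $\C^N$ is a finite holomorphic image of both $M$ and $M'$.

{\rm (iii)} The germs $\wh M$ and $\wh M'$ are biholomorphically equivalent.

\noindent Moreover, if $\dim M=\dim M'$, then all finite mappings sending $M$ into $M'$ have the same multiplicity, and they form finitely many orbits under the stability group of $M'$.
\end{Cor}

Primitivity can be read off from the Segre varieties. A generic $M$ is \emph{essentially finite} if its \emph{Segre mapping} $Z\mapsto\cM_Z$ is finite at $0$. Let $\hol(M,x)$ denote the space of germs at $x$ of holomorphic vector fields whose real parts are tangent to $M$.

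\begin{Thm}\label{t:prim}
Let $M$ be an essentially finite germ of a real-analytic generic submanifold.

{\rm (a)} $M$ is primitive if and only if its Segre mapping is locally injective outside a complex subvariety of codimension at least two.

{\rm (b)} Suppose that $M$ is primitive and of finite type. Then every element of $\hol(M,x)$, for $x\in M$ close to $0$, extends holomorphically to a fixed neighborhood of $0$.
\end{Thm}

Part (b) is an analogue of Nomizu's extension theorem for Killing fields \cite{No}. It fails without primitivity: for $\im w=|z|^4$, the dimension of $\hol(M,x)$ is $4$ at the origin and $8$ where $z\ne0$.

\begin{Ex}
An admissible mapping with primitive image is universal, because the factor $g$ in Theorem \ref{t:model} is admissible for that image. Thus $\im w=|z^3+zw|^2$ has universal mapping $(z^3+zw,w)$, which is not the quotient by a group. The hypersurface $\im w=(|z_1|^4+|z_2|^4)^2$ has universal mapping $(z_1^2,z_2^2,w)$ and primitive model
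$$
\im w=(|z_1|^2+|z_2|^2)^2 .
$$
The Segre mapping of this model is still two-to-one, and its Segre varieties form a singular space.
\end{Ex}

\begin{Ex}
Theorem \ref{t:model} fails for the holomorphically degenerate hypersurface $\im w=|z_1|^2$ in $\C^3$, since all the mappings $(z_1,z_2^k,w)$ are admissible. Theorem \ref{t:corr} fails for the infinite type hypersurface $\im w=(\re w)\tan|z|^2$, which is sent into itself by $(\sqrt k\,z,w^k)$. For hypersurfaces, such powers of $w$ are the only new phenomenon in infinite type; see Theorem \ref{t:inf}.
\end{Ex}

The local theory has a global consequence. By an \emph{algebraic domain} we mean a bounded domain in $\C^N$, $N\ge2$, whose boundary is a connected smooth hypersurface on which $P=0$ and $dP\neq0$ for some real polynomial $P$. A \emph{local equivalence} of two boundaries is a germ of a biholomorphism taking a germ of one onto a germ of the other. No pseudoconvexity is assumed.

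\begin{Thm}\label{t:global}
To each algebraic domain $D$ with simply connected boundary one can assign a relatively compact domain $\wh D$ in a complex space with quotient singularities, and a proper holomorphic surjection $\Pi\colon D\to\wh D$ extending holomorphically past $\partial D$, with the following property. For two such domains $D,D'$ and any local equivalence $\phi$ from $\partial D$ to $\partial D'$, there is a unique biholomorphism $\Phi\colon\wh D\to\wh D'$, extending biholomorphically past the boundaries, such that $\Pi'\circ\phi=\Phi\circ\Pi$.
\end{Thm}

Shafikov \cite{Sh} proved that two such domains have locally equivalent boundaries if and only if there is a proper holomorphic correspondence between them. Combining this with Theorem \ref{t:global}, we see that \emph{the boundaries are somewhere locally equivalent if and only if $\wh D$ and $\wh D'$ are biholomorphic}. For strictly pseudoconvex $D$ we have $\wh D=D$, and we recover the algebraic case of the extension theorems of Poincar\'e, Alexander and Pinchuk (see \cite{Pi}). Factorization theorems for proper mappings of balls, pseudoellipsoids and other special classes of domains are found in \cite{Ru}, \cite{BB}, \cite{KLS}, \cite{GS}.

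The idea of passing to the space of Segre varieties of an essentially finite hypersurface, on which correspondences become single-valued, goes back to Diederich and Webster \cite{DW} and Diederich and Forn\ae ss \cite{DF2}. That space is singular in general. The point of Theorems \ref{t:model} and \ref{t:corr} is that there is a \emph{smooth} model, in every codimension and without essential finiteness. Theorem \ref{t:prim}(a) replaces the sufficient condition of finite nondegeneracy in \cite[Corollary 1.10]{ER2} by a necessary and sufficient one.

Besides \eqref{e:ER}, the proofs rest on a finiteness lemma (Lemma \ref{l:finite}), an irreducibility theorem (Theorem \ref{t:irred}), and one deep result that we quote. The last is Gurjar's conjecture \cite{Gu} on finite images of smooth germs, recently proved by Xu \cite{Xu} and, independently, by Liu \cite{Liu}.

\section{Quotients of complex manifolds by finite equivalence relations}

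We shall use the following standard facts (see \cite{GR}). A finite mapping from a space of pure dimension $N$ to a normal space of dimension $N$ is open. Any base change of a finite open mapping is finite and open, so its source is pure-dimensional when its target is. If $g$ is a finite mapping between normal germs of the same dimension, a holomorphic mapping that is constant on the generic fibers of $g$ factors holomorphically through $g$. Finally, let $p\colon V\to U$ be a finite branched covering of a domain, and let $q\colon V\to\C^N$ be holomorphic. Then the polynomial
\begin{equation}\label{e:theta}
\Theta(Z;\xi,t)=\prod_{p(y)=Z}\bigl(t-\xi\cdot q(y)\bigr),\qquad (\xi,t)\in\C^N\times\C,
\end{equation}
in which points are counted with multiplicity, has coefficients holomorphic in $Z\in U$.

A finite group $G\subset GL_N(\C)$ is \emph{small} if no element other than the identity fixes a hyperplane pointwise.

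\begin{Thm}[{\cite[Theorem 1.2(2)]{Xu}, \cite[Theorem 1.3]{Liu}}]\label{t:gurjar}
If a normal germ $W$ is the image of $(\C^N,0)$ under a finite holomorphic mapping, then $W\cong(\C^N,0)/G$ for a small finite group $G\subset GL_N(\C)$.
\end{Thm}

A \emph{finite equivalence relation} is a finite union of finite correspondences that is reflexive, symmetric and transitive near $0$. For a holomorphic germ $g$ on $(\C^N,0)$, put $R_g=\{(Z,Z'):g(Z)=g(Z')\}$. If $g$ is a finite mapping onto a normal germ, then $R_g$ is a finite equivalence relation.

\begin{Pro}\label{p:quot}
Let $R$ be a finite equivalence relation.

{\rm (a)} There are a finite mapping $\pi\colon(\C^N,0)\to(\C^N,0)$ and a small group $G$ such that $R=\{(Z,Z'):\pi(Z')\in G\,\pi(Z)\}$.

{\rm (b)} A finite mapping $H\colon(\C^N,0)\to(\C^N,0)$ satisfies $R_H\subset R$ if and only if $\pi$ factors through $H$.

{\rm (c)} Let $R',\pi',G'$ be a second set of such data. Let $p,q\colon Y\to(\C^N,0)$ be finite mappings of a normal $N$-dimensional germ, and assume that $(p\times p)^{-1}(R)=(q\times q)^{-1}(R')$. Then there is a unique germ of a biholomorphism $\Phi$ with $\pi'\circ q=\Phi\circ\pi\circ p$.
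\end{Pro}

\begin{proof}
(a) Form \eqref{e:theta} for the two projections of $R$, and let $c(Z)$ be its vector of coefficients. The distinct linear factors of $\Theta(Z;\cdot)$ correspond to the points equivalent to $Z$, so $R_c\subset R$. For generic $Z$ these factors are simple. Hence $c(Z)=c(Z')$ on a dense subset of $R$, and $R_c=R$. In particular $c$ is finite.

Let $W$ be the normalization of the image of $c$, and let $s\colon(\C^N,0)\to W$ be the lift of $c$. Then $R_s$ is closed and dense in $R_c$, so $R_s=R$. By Theorem \ref{t:gurjar}, there is a quotient mapping $u\colon(\C^N,0)\to W$ by a small group $G$. We record two classical properties of $u$ (cf.\ \cite{Pr}).

\smallskip
(L1) \emph{Every finite mapping $f\colon(\C^N,0)\to W$ has the form $u\circ\tilde f$.} Indeed, $u$ is an unbranched covering outside a subvariety $T\subset W$ of codimension at least two. Since $f$ is finite, $f^{-1}(T)$ also has codimension at least two, so its complement in a small ball is simply connected. Thus $f$ lifts on this complement, and the lift extends holomorphically to the ball.

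\smallskip
(L2) \emph{If $f_1,f_2$ map an irreducible germ to $(\C^N,0)$ and $u\circ f_1=u\circ f_2$, then $f_2=\gamma\circ f_1$ for some $\gamma\in G$.} Indeed, the germ is the union of the finitely many subvarieties $\{f_2=\gamma\circ f_1\}$.

\smallskip
By (L1) we can write $s=u\circ\pi$, which proves (a).

(b) If $R_H\subset R_s$, then $s=f\circ H$ with $f$ finite. By (L1) we have $u\circ\pi=u\circ\tilde f\circ H$, and by (L2) we have $\pi=\gamma\circ\tilde f\circ H$. Conversely, if $\pi$ factors through $H$, then $R_H\subset R_\pi\subset R$.

(c) The mappings $s\circ p$ and $s'\circ q$ have the same fibers. Hence $s'\circ q=\iota\circ s\circ p$ for an isomorphism $\iota\colon W\to W'$. By (L1), $\iota\circ u=u'\circ\Phi$ and $\iota^{-1}\circ u'=u\circ\Psi$ for some germs $\Phi,\Psi$. By (L2), $\Psi\circ\Phi\in G$, so $\Phi$ is invertible. Now $u'\circ\pi'\circ q=u'\circ\Phi\circ\pi\circ p$. By (L2) again, the required identity holds after we compose $\Phi$ with an element of $G'$. Uniqueness follows from the surjectivity of $\pi\circ p$.
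\end{proof}

\section{Proof of Theorem \ref{t:model}}

We call a finite correspondence $\Gamma$ a \emph{Segre correspondence} of $M$ if
\begin{equation}\label{e:segre}
(Z,\zeta)\in\cM\iff(Z',\zeta)\in\cM
\end{equation}
whenever $(Z,Z')\in\Gamma$ and $\zeta\in\C^N$ are sufficiently close to the origin.

\begin{Lem}\label{l:finite}
A holomorphically nondegenerate germ $M$ has only finitely many Segre correspondences. Their union $R_M$ is a finite equivalence relation.
\end{Lem}

\begin{proof}
Let $L_1,\ldots,L_k$ generate, near $0$, the coherent sheaf of vector fields on $\cM$ that annihilate the coordinates $Z$. Let $L^\alpha$ run over all words in them, including the empty word. Call a point of $\cM$ \emph{good} if $\pr_1$ has its generic rank there and the vectors $L^\alpha(\partial\rho_j/\partial Z)$ span $\C^N$.

If $x$ is a finitely nondegenerate CR point, then $(x,\bar x)$ is good. (The rank of $\partial\rho/\partial\zeta$ is constant on an open piece of $M$, and such a piece is a uniqueness set in $\cM$.) Hence the good points form the complement of a proper subvariety of $\cM$.

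Treating $Z'$ as a parameter, define the analytic germ
$$
\cT=\{(Z,\zeta,Z')\in\cM\times\C^N: L^\alpha\rho(Z',\zeta)=0\text{ for all }\alpha\}.
$$
Near a good point $(Z,\zeta)$, the set $\cM_Z$ is a manifold whose tangent spaces are spanned by the $L_i$. The fiber of $\cT$ over this point therefore consists of those $Z'$ for which $\cM_{Z'}$ contains the germ $(\cM_Z,\zeta)$. In particular it depends only on that germ. By the spanning condition, $Z$ is an isolated point of this fiber.

For a Segre correspondence $\Gamma$, let
$$
\cT_\Gamma=\{(Z,\zeta,Z'):(Z,\zeta)\in\cM,\ (Z,Z')\in\Gamma\}.
$$
By \eqref{e:segre}, the two mappings $\cT_\Gamma\to\cM$ given by $(Z,\zeta)$ and by $(Z',\zeta)$ are base changes of the two projections of $\Gamma$. They are therefore finite and open. Thus $\cT_\Gamma$ has pure dimension $\dim\cM$, and both $(Z,\zeta)$ and $(Z',\zeta)$ are good on a dense subset of it.

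At a point of this subset, the germs of $\cM_Z$ and $\cM_{Z'}$ at $\zeta$ agree. So $Z'$ is an isolated point of the fiber of $\cT$ over $(Z,\zeta)$. It follows that $\cT_\Gamma\subset\cT$, and that $\dim\cT\le\dim\cM$ at these points. Hence $\cT_\Gamma$ is a union of irreducible components of the germ $\cT$.

Distinct Segre correspondences $\Gamma_1,\Gamma_2$ cannot give a common component. Such a component would project onto $\cM$, and then $M$ would lie in the first projection of $\Gamma_1\cap\Gamma_2$, which is a proper subvariety. Since $\cT$ has finitely many components, the first assertion follows.

Clearly $R_M$ is reflexive and symmetric. The germ of triples $(Z,Z',Z'')$ with $(Z,Z'),(Z',Z'')\in R_M$ has pure dimension $N$. The image of each of its components under the projection to $(Z,Z'')$ is a finite correspondence satisfying \eqref{e:segre}. This proves transitivity.
\end{proof}

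\begin{proof}[Proof of Theorem $\ref{t:model}$]
Let $\pi$ be given by Proposition \ref{p:quot} for $R=R_M$. The condition $\cH^{-1}(\cH(\cM))=\cM$ says that $\cM$ is a union of fibers of $H\times\mathrm{id}$, and also a union of fibers of $\mathrm{id}\times\bar H$. These two properties are equivalent, because $\cM$ is invariant under $(Z,\zeta)\mapsto(\bar\zeta,\bar Z)$. The first of them says that $R_H\subset R_M$. By \eqref{e:ER} and Proposition \ref{p:quot}(b), $H$ is admissible if and only if $\pi$ factors through it.

In particular $\pi$ is admissible. Two mappings with the stated property factor through each other, so they are equivalent. If $H$ is admissible for $\wh M$, then $H\circ\pi$ is admissible for $M$, as one sees by pulling back a defining function. Then $\pi=g\circ H\circ\pi$, so $H$ is invertible. Thus $\wh M$ is primitive.

It remains to count the admissible mappings. Let $C_1,\ldots,C_r$ be the irreducible components of the critical set of $\pi$. For admissible $H$, let $e_j(H)-1$ be the order of the Jacobian of $H$ along $C_j$. We claim that $e_j(H)$ divides $e_j(\pi)$, and that for admissible $H_1,H_2$,
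\begin{equation}\label{e:div}
e_j(H_1)\mid e_j(H_2)\text{ for all }j\ \Longrightarrow\ H_2\text{ factors through }H_1 .
\end{equation}
This will prove the last sentence of the theorem.

Outside a subvariety $T$ of codimension at least two, $\pi$ has the local form $(z_1^e,z_2,\ldots,z_N)$, with $e=e_j(\pi)$ on $C_j$ and $e=1$ elsewhere. Since $\pi$ factors through $H$, Galois theory shows that the local fibers of $H$ are the orbits of a subgroup of the $e$th roots of unity. On $C_j$ this subgroup has order $e_j(H)$, which therefore divides $e_j(\pi)$.

Under the hypothesis of \eqref{e:div}, it follows that $H_2$ factors through $H_1$ near every point outside $T$. Each branch of $H_2\circ H_1^{-1}$ then continues along all paths in a small ball with $H_1(T)$ removed. This set is simply connected, so a branch extends to a holomorphic mapping $g$ on the ball. By the identity theorem, $H_2=g\circ H_1$.
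\end{proof}

\section{Proof of Theorem \ref{t:corr}}

Let $M$ be generic, and let $p\colon Y\to(\C^N,0)$ be a finite mapping of a normal $N$-dimensional germ. Write $Y^c$ for $Y$ with the conjugate complex structure, so that $\bar p\colon y\mapsto\overline{p(y)}$ is holomorphic on $Y^c$. Put
$$
A_p=(p\times\bar p)^{-1}(\cM)\subset Y\times Y^c .
$$
The main step is the following result.

\begin{Thm}\label{t:irred}
If $M$ is generic and of finite type, then the germ $A_p$ is irreducible for every such $p$.
\end{Thm}

We deduce it from a lemma that does not require finite type. The \emph{branch locus} of a finite covering is the set over which the fiber has fewer points than the degree. For a covering of germs of degree greater than one, it is a proper subvariety containing the base point.

\begin{Lem}\label{l:branch}
Suppose that $M$ is generic and $A_p$ is reducible. Then $p$ factors through a finite covering $W_1\to(\C^N,0)$ of degree greater than one, with $W_1$ normal, whose branch locus $B_1$ satisfies
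\begin{equation}\label{e:branch}
\pr_1^{-1}(B_1)=\pr_2^{-1}(B_2)\quad\text{in }\cM
\end{equation}
for some proper subvariety $B_2$ of $(\C^N,0)$.
\end{Lem}

\begin{proof}
Let $K$ be the field of meromorphic germs on $\cM$. Let $K_1,K_2\subset K$ be the fields of meromorphic germs in $Z$ and in $\zeta$, respectively. We work in an algebraic closure of $K$.

A finite extension $E$ of $K_i$ is the function field of a normal germ $W$ that is finite over $\C^N$. Since $\pr_i$ is a submersion, the pullback of $W$ to $\cM$ is isomorphic to $W\times\C^{N-d}$. It is thus a normal, and in particular irreducible, germ. Hence $K\otimes_{K_i}E$ is a field, namely $KE$, and the pullback is the normalization of $\cM$ in $KE$. Applying this to a Galois closure of $E$, we see that every field between $K$ and $KE$ has the form $KF$ with $K_i\subset F\subset E$.

Let $E_1\supset K_1$ and $E_2\supset K_2$ be the function fields of $Y$ and $Y^c$, and let $E_2'$ be the Galois closure of $E_2$ over $K_2$. The germ $A_p$ is the fiber product over $\cM$ of the pullbacks of $Y$ and $Y^c$, and each of its components maps onto $\cM$. Since it is reducible, $KE_1\otimes_KKE_2$ is not a field. Thus $KE_1$ and $KE_2'$ are not linearly disjoint over $K$. The second field is Galois over $K$, so their intersection is larger than $K$. By the preceding paragraph,
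$$
KE_1\cap KE_2'=KF_1=KF_2,\qquad K_1\subsetneq F_1\subset E_1,\quad K_2\subsetneq F_2\subset E_2' .
$$
Let $W_i$ be the normal germ with function field $F_i$, and let $B_i$ be its branch locus. The pullbacks of $W_1$ by $\pr_1$ and of $W_2$ by $\pr_2$ are the same covering of $\cM$. Both sides of \eqref{e:branch} are its branch locus.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:irred}$]
Suppose that $A_p$ is reducible, and let $I$ be the ideal of the germ \eqref{e:branch}. It is neither zero nor the unit ideal. The flow of a vector field tangent to the fibers of $\pr_1$ or of $\pr_2$ preserves this germ, so the vector field maps $I$ into $I$. The same is then true of brackets of such fields. By finite type, it is true of every germ of a vector field on $\cM$. Differentiating a nonzero element of $I$ of least order gives a contradiction.
\end{proof}

Let $q\colon Y\to(\C^N,0)$ be a second finite mapping, and put $A'_q=(q\times\bar q)^{-1}(\cM')$. We say that $(p,q)$ \emph{joins} $M$ to $M'$ if there are points $y$, arbitrarily close to the base point, at which $p$ and $q$ are local biholomorphisms and $p^{-1}(M)$, $q^{-1}(M')$ have the same nonempty germ. For the normalization of a finite correspondence, this agrees with the earlier definition.

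\begin{Pro}\label{p:join}
Let $M,M'$ be generic and holomorphically nondegenerate. Assume that $(p,q)$ joins $M$ to $M'$ and that $A_p$, $A'_q$ are irreducible. Then $A_p=A'_q$ and $p^{-1}(M)=q^{-1}(M')$. Moreover, there is a unique germ of a biholomorphism $\Phi$ with $\pi'\circ q=\Phi\circ\pi\circ p$, and $\Phi(\wh M)=\wh M'$.
\end{Pro}

\begin{proof}
The sets $A_p$ and $A'_q$ have the same nonempty germ at points $(y,y)$ arbitrarily close to the base point. Being irreducible germs, they are equal. Restricting to the diagonal gives $p^{-1}(M)=q^{-1}(M')$.

The germ $(p\times p)^{-1}(R_M)$ has pure dimension $N$ and is finite over both factors. If $\Lambda$ is one of its components, then $(q\times q)(\Lambda)$ is a finite correspondence. For $(y_1,y_2)\in\Lambda$ and $\eta\in Y^c$ near the base points, \eqref{e:segre} gives
$$
(y_1,\eta)\in A_p\iff(y_2,\eta)\in A_p .
$$
Since $A_p=A'_q$ and $\bar q$ is surjective, $(q\times q)(\Lambda)$ is a Segre correspondence of $M'$. By symmetry,
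$$
(p\times p)^{-1}(R_M)=(q\times q)^{-1}(R_{M'}),
$$
and Proposition \ref{p:quot}(c) provides $\Phi$. Applying $\pi'\circ q=\Phi\circ\pi\circ p$ to the set $p^{-1}(M)=q^{-1}(M')$ gives $\wh M'=\Phi(\wh M)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:corr}$ and Corollary $\ref{c:corr}$]
If $\Gamma$ joins $M$ to $M'$, apply Theorem \ref{t:irred} and Proposition \ref{p:join} to its normalization. Conversely, assume \eqref{e:corr}. Over a dense set of points of $M$, each branch of $\Gamma$ is a local biholomorphism $(\pi')^{-1}\circ\Phi\circ\pi$. It takes $M=\pi^{-1}(\wh M)$ to $M'=(\pi')^{-1}(\wh M')$. This proves the theorem.

In the corollary, (i) implies (iii) by the theorem, and (iii) clearly implies (ii). If $H(M)=H'(M')$ is generic, then $H$ and $H'$ are admissible. The argument just given shows that any component of $\{H(Z)=H'(Z')\}$ joins $M$ to $M'$, so (ii) implies (i).

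Finally, suppose that $\dim M=\dim M'$ and that a finite $H$ sends $M$ into $M'$. Its graph joins $M$ to $M'$, so $\pi'\circ H=\Phi\circ\pi$. This determines the multiplicity of $H$, and shows that $H$ is admissible with image $M'$. Two equivalent mappings with image $M'$ differ by an automorphism of $M'$, and there are finitely many equivalence classes.
\end{proof}

\begin{Rem}
For the graph of a mapping, the identity $A_p=A'_q$ reads $\cM=\cH^{-1}(\cM')$, which gives transversality by \eqref{e:ER}. Theorem \ref{t:irred} can therefore be regarded as an extension to correspondences of the transversality theorem of \cite{ER1}.
\end{Rem}

We now treat hypersurfaces of infinite type. In normal coordinates such a hypersurface $M$ has the form $\im w=(\re w)\varphi(z,\bar z,\re w)$ with $\varphi(0)=0$. Its preimage under $\kappa_k(z,w)=(z,w^k)$ is the union of the smooth real-analytic hypersurfaces
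$$
\im\Bigl(\epsilon\, w\exp\bigl(-\tfrac ik\arctan\varphi(z,\bar z,\re (w^k))\bigr)\Bigr)=0,\qquad \epsilon^{2k}=1 .
$$
There are $k$ of them, and they meet only along $w=0$. We call them the \emph{$k$th roots} of $M$. They are holomorphically nondegenerate when $M$ is.

\begin{Thm}\label{t:inf}
Let $M,M'$ be holomorphically nondegenerate hypersurfaces of infinite type, given in normal coordinates, and suppose that $(p,q)$ joins them. Then $p=\kappa_k\circ p_1$ and $q=\kappa_l\circ q_1$ for some $k,l\geq1$, where
$$
\pi_1'\circ q_1=\Phi\circ\pi_1\circ p_1 .
$$
Here $\pi_1$ and $\pi_1'$ are the universal mappings of a $k$th root of $M$ and of an $l$th root of $M'$, and $\Phi$ is a biholomorphism between their primitive models.
\end{Thm}

\begin{proof}
Let $k$ and $l$ be the largest integers for which $w\circ p$ has a holomorphic $k$th root and $w\circ q$ has a holomorphic $l$th root on $Y$. These roots define $p_1$ and $q_1$. There are only finitely many roots of $M$ and $M'$ of these orders, so $(p_1,q_1)$ joins some pair $M_1,M_1'$ of them. By Proposition \ref{p:join} and symmetry, it suffices to prove that $A_{p_1}$, formed with $M_1$, is irreducible.

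Suppose not, and apply Lemma \ref{l:branch}. For $Z\in B_1$, the connected complex hypersurface $(\cM_1)_Z$ lies in $B_2$, so it is an irreducible component of a fixed representative of $B_2$. If $Z$ is close to $0$, this component passes close to $0$ and hence contains $0$. But $(Z,0)\in\cM_1$ means that $w=0$. Thus $W_1$ is branched only over $w=0$, and so it is obtained by extracting a root of $w$ of order greater than one. This contradicts the maximality of $k$.
\end{proof}

\section{Proof of Theorem \ref{t:prim}}

Write $\zeta=(\chi,\tau)\in\C^{N-d}\times\C^d$ in such a way that $\cM$ is a graph $\tau=Q(\chi,Z)$. Put
$$
\cE=\{(Z,Z'):Q(\cdot,Z)\equiv Q(\cdot,Z')\}.
$$
By essential finiteness, this analytic germ is finite over both factors. Its components therefore have dimension at most $N$, and those of dimension $N$ are the Segre correspondences. The Segre mapping fails to be injective near $Z$ exactly when $(Z,Z)$ lies on a component of $\cE$ other than the diagonal. Let $\Sigma$ be the subvariety formed by these points $Z$.

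\begin{proof}[Proof of {\rm (a)}]
If $M$ is not primitive, then $\pi$ has a critical hypersurface, near whose points it is not injective. Since $R_\pi\subset\cE$, this hypersurface lies in $\Sigma$.

If $M$ is primitive, then $\pi$ is invertible. By Proposition \ref{p:quot}(a), the $N$-dimensional components of $\cE$ are, in suitable coordinates, the graphs of the elements of a small group. Those other than the diagonal meet it in codimension at least two. The remaining components have dimension less than $N$ and are not contained in the diagonal. Hence $\dim\Sigma\le N-2$.
\end{proof}

\begin{proof}[Proof of {\rm (b)}]
Let $\mathfrak S$ be the sheaf of holomorphic vector fields on $\cM$ of the form $X_1+X_2$, where $X_1$ is a vector field in $Z$ alone and $X_2$ is one in $\zeta$ alone. Its stalk at $(x,\bar x)$ is the complexification of $\hol(M,x)$, which is finite-dimensional by \cite{BER1}. We shall show that the dimension of the stalks is constant near $0$. A basis of $\hol(M,0)$ then restricts to a basis of $\hol(M,x)$ for all $x$ near $0$, which proves (b).

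Let $j(Z,\zeta)$ be the $k$-jet at $\zeta$ of the graph $\cM_Z$. By the Noetherian property we can choose $k$ so large that, near $0$, the equality $j(Z,\zeta)=j(Z',\zeta')$ holds exactly when $\zeta=\zeta'$ and $(Z,Z')\in\cE$. Thus $j$ is locally injective outside $\pr_1^{-1}(\Sigma)$, which has codimension at least two by (a).

Identify a neighborhood of $0$ in $\cM$ with a product of polydiscs $\Delta\times U$ in such a way that $\pr_2$ is the projection onto $U$. Let $X_1+X_2$ be a germ of $\mathfrak S$ at a point of $\Delta\times\{\zeta_0\}$, with $X_2$ defined on a ball $U_0$ around $\zeta_0$. The prolongation $X_2^{(k)}$ is a holomorphic vector field on the part of the jet space lying over $U_0$. The flow of $X_1+X_2$ carries Segre varieties to Segre varieties. Hence $\Xi=X_1+X_2$ is a local solution of
\begin{equation}\label{e:lift}
dj(\Xi)=X_2^{(k)}\circ j .
\end{equation}
The solvability of \eqref{e:lift} at a point where $j$ is an immersion is expressed by the vanishing of minors. By the identity theorem, \eqref{e:lift} therefore has a unique holomorphic solution $\Xi$ on the whole subset of $\Delta\times U_0$ where $j$ is an immersion.

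Near a point outside $\pr_1^{-1}(\Sigma)$, the injective mapping $j$ is the normalization of its local image, and $X_2^{(k)}$ is tangent to that image. Vector fields lift holomorphically to the normalization \cite{Se}, so $\Xi$ is holomorphic near such a point. It then extends across $\pr_1^{-1}(\Sigma)$ to all of $\Delta\times U_0$. By the identity theorem again, $\Xi$ is a section of $\mathfrak S$.

The dimension of the stalks is thus constant along the fibers of $\pr_2$ near $0$. By symmetry it is constant along those of $\pr_1$. By finite type and Chow's theorem, any point near $0$ can be reached from $0$ by a short chain of paths in these fibers. Hence the dimension is constant.
\end{proof}

\section{Further results on images of algebraic domains}

In this section we prove Theorem \ref{t:global}. Let $D,D'$ be algebraic domains, with boundaries $M,M'$ and defining polynomials $P,P'$. A compact real-analytic set in $\C^N$ contains no complex curve \cite{DF1}. Hence $M$ and $M'$ are essentially finite, holomorphically nondegenerate and of finite type at every point. We write $\pi_x$ for the universal mapping of $(M,x)$.

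Let $\phi$ be a local equivalence from $M$ to $M'$. Since $M$ is connected and has a strictly convex point, it is Levi nondegenerate on a dense set. So $\phi$ is algebraic by Webster's theorem \cite{We}. Let $Y$ be the normalization of the Zariski closure of its graph in $\mathbb P^N\times\mathbb P^N$, with projections $p,q$. Let $S^\circ$ be the set of points of $Y$ at which $p,q$ are local biholomorphisms and $p^{-1}(M)$, $q^{-1}(M')$ have the same nonempty germ. The germ $\phi$ determines a point of $S^\circ$.

The next two lemmas are a form of Shafikov's continuation theorem \cite{Sh}. Theorem \ref{t:irred} gives a short proof of the version we need.

\begin{Lem}\label{l:cont}
At every point $y$ of the closure of $S^\circ$, the germs of $p$ and $q$ are finite. Near $y$, this closure coincides with $p^{-1}(M)$ and with $q^{-1}(M')$.
\end{Lem}

\begin{proof}
By compactness, $x=p(y)\in M$ and $q(y)\in M'$. Let $p=p_1\circ\nu$ be the Stein factorization, so that $\nu\colon Y\to Y_1$ is birational with connected fibers, $Y_1$ is normal, and $p_1$ is finite. Put $y_1=\nu(y)$ and $E=\nu^{-1}(y_1)$. Over $\C^N\times\C^N$, consider the algebraic hypersurfaces
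$$
A=\{P(p,\bar p)=0\}\subset Y\times Y^c,\qquad A_1=\{P(p_1,\bar p_1)=0\}\subset Y_1\times Y_1^c .
$$
By Theorem \ref{t:irred}, exactly one irreducible component of $A_1$ passes through $(y_1,y_1)$.

Let $A^*$ be a component of $A$ that meets $E\times E^c$. Suppose that it lay in the exceptional set of $\nu\times\nu$. Then it would be the product of a hypersurface in one factor with the whole of the other factor. This would force $P(x,\cdot)\equiv0$ or $P(\cdot,\bar x)\equiv0$, contrary to $dP\ne0$. So $A^*$ is the strict transform of the component of $A_1$ through $(y_1,y_1)$, and is therefore unique. Since $E\times E^c\subset A$, it follows that $E\times E^c\subset A^*$.

For $y'\in S^\circ$ close to $y$, the rational function $P'(q,\bar q)$ vanishes on the germ of $A^*$ at $(y',y')$. It therefore vanishes on $A^*$ wherever it is regular, and in particular at $(e,e)$ for all $e\in E$ near $y$. Thus $q$ maps the germ $(E,y)$ into $M'$, and so it is constant on that germ. Since $(p,q)$ is a finite mapping, $E=\{y\}$. Hence $p$ is finite at $y$, and by symmetry so is $q$.

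Theorem \ref{t:irred} and Proposition \ref{p:join} now give $p^{-1}(M)=q^{-1}(M')$ near $y$. The mapping $p$ is open there, and a proper complex subvariety meets $M$ in a nowhere dense set. Hence $S^\circ$ is dense in $p^{-1}(M)$ near $y$.
\end{proof}

The closure of $S^\circ$ thus has finitely many connected components. Each of them is a connected component of both $p^{-1}(M)$ and $q^{-1}(M')$. Fix one, and call it $S$.

\begin{Lem}\label{l:fill}
A neighborhood of $S$ in $Y$ is an open subset of a connected normal space $V$, to which $p,q$ extend as mappings into $\C^N$ with discrete fibers, such that $p$ is proper onto a neighborhood of $\overline D$ and
$$
p^{-1}(D)=q^{-1}(D'),\quad p^{-1}(M)=q^{-1}(M')=S,\quad q(p^{-1}(\overline D))=\overline{D'} .
$$
\end{Lem}

\begin{proof}
For a thin tubular neighborhood $U$ of $M$, the component $V_S$ of $p^{-1}(U)$ containing $S$ is a finite branched covering of $U$, on which $q$ has discrete fibers. By Hartogs' theorem, the coefficients of the corresponding polynomial \eqref{e:theta} extend to $D\cup U$. The extension still splits into factors $t-\xi\cdot Z'$, since this is a closed algebraic condition. The pairs $(Z,Z')$ so obtained form a finite branched covering of $D\cup U$. Let $V$ be its normalization. The part of $V$ over $U$ is $V_S$, so $V$ is connected.

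A positive-dimensional component of a fiber of $q$ would miss $V_S$ and so be compact. This is impossible, because $p$ is a finite mapping into $\C^N$. Hence $q$ has discrete fibers and is open. The boundary of the compact set $q(p^{-1}(\overline D))$ therefore lies in $q(S)\subset M'$. The exterior of $D'$ is connected and unbounded, so this compact set lies in $\overline{D'}$. Then $q(p^{-1}(D))$ is a nonempty open and closed subset of $D'$, and hence equals $D'$.

Exchanging the roles of $p$ and $q$, we get $q^{-1}(D')\subset p^{-1}(D)$ near $S$. Shrinking $U$ completes the proof.
\end{proof}

Let $\cB$ be the algebra of functions holomorphic near $\overline D$ whose germ at each $x\in M$ factors through $\pi_x$. It will be the function algebra of the closure of $\wh D$. We must first show that it is large.

\begin{Lem}\label{l:large}
There is a mapping $c$ with components in $\cB$ that has finite fibers on a neighborhood of $\overline D$, and for which $D$ and $M$ are unions of fibers.
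\end{Lem}

\begin{proof}
For $Z$ in a thin tubular neighborhood $U$ of $M$, exactly one irreducible factor of the polynomial $P(Z,\cdot)$ vanishes on the local Segre variety $\cM_Z$ near $\bar Z$. Make this factor monic for the lexicographic order, and let $a(Z)$ be its vector of coefficients. By the Bertini--Noether theorem, outside an algebraic hypersurface $T$ the factorization of $P(Z,\cdot)$ is the specialization of the factorization of $P$ over the algebraic closure of $\C(Z)$. Hence $a$ is holomorphic and algebraic on the connected set $U\setminus T$. Its fibers are discrete, by essential finiteness.

Let $\cG$ be the set of all local equivalences $\psi$ of $M$ with itself, at arbitrary points, that satisfy $a\circ\psi=a$. It contains the identity germs and is closed under composition and inversion.

The Zariski closure $W$ of the graph of $a$ is irreducible of dimension $N$, and it is generically finite over the Zariski closure of the image of $a$. The fiber product of $W$ with itself over the latter has finitely many dominant components, all of dimension $N$. The graph of any $\psi\in\cG$ lies in the projection of one of them. So the elements of $\cG$ give rise to only finitely many varieties $Y$, components $S$ and spaces $V$. For each of these, $a\circ p=a\circ q$ near $S$, by the identity theorem.

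Let $\Theta$ be the product of the polynomials \eqref{e:theta} of these spaces $V$, and let $c$ be its vector of coefficients. For $x\in M$ outside an algebraic hypersurface, the points of the various sets $S$ lying over $x$ correspond bijectively to the set $\cG_x$ of elements of $\cG$ with source $x$. Thus, near such an $x$,
$$
\Theta(Z;\xi,t)=\prod_{\psi\in\cG_x}\bigl(t-\xi\cdot\psi(Z)\bigr).
$$
Since $\cG_{\psi(x)}\circ\psi=\cG_x$, we conclude that $c\circ\psi=c$ for all $\psi\in\cG$.

Now let $x\in M$ be arbitrary. At a dense set of nearby points of $M$, all branches of $\pi_x^{-1}\circ\pi_x$ are local equivalences. They leave the Segre varieties unchanged, so they belong to $\cG$. Hence $c$ is constant on the fibers of $\pi_x$, and its components lie in $\cB$.

Finally, $\Theta(Z;\xi,\xi\cdot Z)\equiv0$, because $\cG$ contains the identity. So $c(Z)=c(Z')$ implies that $Z'\in q(p^{-1}(Z))$ for one of the spaces $V$. The remaining assertions follow from Lemma \ref{l:fill}.
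\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:global}$]
Consider mappings $F=(c,b_1,\ldots,b_k)$ with $b_i\in\cB$. The compact set $\overline D$ is a union of fibers of $F$. It therefore has a connected neighborhood $\Omega$ which $F$ maps properly onto an irreducible analytic subset of an open set. Choose $F$ so that the number of points in a generic fiber is as small as possible. Let $\wh\Omega$ be the normalization of $F(\Omega)$, let $\Pi\colon\Omega\to\wh\Omega$ be the lift of $F$, and put $\wh D=\Pi(D)$. Then $\Pi$ is finite and open, and it maps $D$ properly onto $\wh D$. By Theorem \ref{t:gurjar}, $\wh\Omega$ has quotient singularities.

By the choice of $F$, every element of $\cB$ is constant on the generic fibers of $\Pi$. Conversely, the germ of $\Pi$ at $x\in M$ is constant on the generic fibers of $\pi_x$, because the germ of $F$ is. Hence
\begin{equation}\label{e:B}
\cB=\{h\circ\Pi: h\text{ is holomorphic near }\Pi(\overline D)\}.
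\end{equation}

Now let $\phi$ be a local equivalence between the simply connected boundaries $M$ and $M'$. Let $S$ be the component containing the point determined by $\phi$, and let $V$ be as in Lemma \ref{l:fill}. Take $b'\in\cB'$. By Theorem \ref{t:irred} and Proposition \ref{p:join}, at each $y\in S$ we have $b'\circ q=b_y\circ p$ for a unique holomorphic germ $b_y$ at $p(y)$, and this germ factors through $\pi_{p(y)}$.

The assignment $y\mapsto b_y$ is a continuous open mapping of $S$ into the Hausdorff space of germs of holomorphic functions at points of $M$. Its image is compact, open and connected, so it is a connected covering space of $M$. Since $M$ is simply connected, the germs $b_y$ are the germs of a single function $b$ holomorphic near $M$. By Hartogs' theorem $b\in\cB$, and by the identity theorem $b'\circ q=b\circ p$ near $p^{-1}(\overline D)$.

Apply this to the components of $F'$ and use \eqref{e:B}. We find that $F'\circ q$ factors through $\Pi\circ p$ near $p^{-1}(\overline D)$. Hence $\Pi'\circ q$ is constant on the generic fibers of $\Pi\circ p$, and
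$$
\Pi'\circ q=\Phi\circ\Pi\circ p
$$
with $\Phi$ holomorphic near the closure of $\wh D$. Since $M'$ is also simply connected, the same argument gives a factorization in the opposite direction. Thus $\Phi$ is a biholomorphism between neighborhoods of the closures of $\wh D$ and $\wh D'$, and $\Phi(\wh D)=\wh D'$ by Lemma \ref{l:fill}. At the point determined by $\phi$, the displayed identity reads $\Pi'\circ\phi=\Phi\circ\Pi$. This fixes $\Phi$ on a nonempty open set, so $\Phi$ is unique.
\end{proof}

The algebraicity of the boundaries was used in Lemmas \ref{l:cont} and \ref{l:large}, and the local theory uses real-analyticity throughout. Our arguments therefore leave the following open.

\medskip
\noindent{\bf Question:} {\it Does Theorem $\ref{t:global}$ hold for real-analytic boundaries? Does an essentially finite $C^\infty$ generic submanifold of finite type have a universal image among its smooth CR mappings of finite multiplicity onto generic submanifolds?}

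\begin{thebibliography}{BER99}

\bibitem[BER98]{BER1} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, \emph{CR automorphisms of real analytic manifolds in complex space}, Comm. Anal. Geom. 6 (1998), 291--315.

\bibitem[BER99]{BER2} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, \emph{Real Submanifolds in Complex Space and Their Mappings}, Princeton University Press, 1999.

\bibitem[BR92]{BR} M. S. Baouendi and L. P. Rothschild, \emph{Images of real hypersurfaces under holomorphic mappings}, J. Differential Geom. 36 (1992), 75--88.

\bibitem[BB85]{BB} E. Bedford and S. Bell, \emph{Boundary behavior of proper holomorphic correspondences}, Math. Ann. 272 (1985), 505--518.

\bibitem[DF78]{DF1} K. Diederich and J. E. Forn\ae ss, \emph{Pseudoconvex domains with real-analytic boundary}, Ann. of Math. 107 (1978), 371--384.

\bibitem[DF88]{DF2} K. Diederich and J. E. Forn\ae ss, \emph{Proper holomorphic mappings between real-analytic pseudoconvex domains in $\C^n$}, Math. Ann. 282 (1988), 681--700.

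\bibitem[DW80]{DW} K. Diederich and S. M. Webster, \emph{A reflection principle for degenerate real hypersurfaces}, Duke Math. J. 47 (1980), 835--843.

\bibitem[ER06a]{ER1} P. Ebenfelt and L. P. Rothschild, \emph{Transversality of CR mappings}, Amer. J. Math. 128 (2006), 1313--1343.

\bibitem[ER06b]{ER2} P. Ebenfelt and L. P. Rothschild, \emph{Images of real submanifolds under finite holomorphic mappings}, arXiv:math/0603230.

\bibitem[GS15]{GS} C. Giannotti and A. Spiro, \emph{On the singular loci and the images of proper holomorphic maps from pseudoellipsoids}, Math. Scand. 117 (2015), 170--185.

\bibitem[GR84]{GR} H. Grauert and R. Remmert, \emph{Coherent Analytic Sheaves}, Springer, 1984.

\bibitem[Gu03]{Gu} R. V. Gurjar, \emph{On a generalization of Mumford's result and related question}, in Advances in Algebra and Geometry, Hindustan Book Agency, 2003, 171--178.

\bibitem[KLS99]{KLS} K.-T. Kim, M. Landucci and A. Spiro, \emph{Factorization of proper holomorphic mappings through Thullen domains}, Pacific J. Math. 189 (1999), no. 2.

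\bibitem[Li26]{Liu} Z. Liu, \emph{Local structure of finite morphisms from smooth varieties}, arXiv:2612.27890.

\bibitem[No60]{No} K. Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. 72 (1960), 105--120.

\bibitem[Pi78]{Pi} S. I. Pinchuk, \emph{On holomorphic mappings of real-analytic hypersurfaces}, Mat. Sb. 105 (1978), 574--593.

\bibitem[Pr67]{Pr} D. Prill, \emph{Local classification of quotients of complex manifolds by discontinuous groups}, Duke Math. J. 34 (1967), 375--386.

\bibitem[Ru82]{Ru} W. Rudin, \emph{Proper holomorphic maps and finite reflection groups}, Indiana Univ. Math. J. 31 (1982), 701--720.

\bibitem[Se66]{Se} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. 16 (1966), 167--173.

\bibitem[Sh03]{Sh} R. Shafikov, \emph{Analytic continuation of holomorphic correspondences and equivalence of domains in $\C^n$}, Invent. Math. 152 (2003), 665--682.

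\bibitem[We77]{We} S. M. Webster, \emph{On the mapping problem for algebraic real hypersurfaces}, Invent. Math. 43 (1977), 53--68.

\bibitem[Xu26]{Xu} Z. Xu, \emph{Finite covers and quotient singularities}, arXiv:2612.24504.

\end{thebibliography}

\end{document}
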